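\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\ga}{\boldsymbol{\gamma}}
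\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Intersections of two cubic hypersurfaces in 35 variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hasse principle and weak approximation for non-singular
complete intersections of two cubic hypersurfaces in $\PP^{n-1}_{\QQ}$
when $n\geq35$. The Hasse principle was previously known for $n\geq39$.
Both results follow from an asymptotic formula for the integral zeros of
a pair of cubic polynomials, whose proof combines the $q$-analogue of
van der Corput's method with a large sieve for rational numbers.
\end{abstract}

\maketitle

\section{Introduction}

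Let $\bff=(f_1,f_2)$ be a pair of cubic polynomials in
$\ZZ[X_1,\ldots,X_n]$, and let $\sB\subseteq[-1,1]^n$ be a closed box
with non-empty interior and sides parallel to the axes. For $B\geq1$ put
\[
N(\bff,B)=\#\left\{\bx\in\ZZ^n\cap B\sB;\ f_1(\bx)=f_2(\bx)=0\right\}.
\]
Write $\bF=(F_1,F_2)$ for the pair of leading forms, and
$Z\subseteq\PP^{n-1}_{\QQ}$ for the variety $F_1=F_2=0$. Let $\Sing Z$ be
the locus in $Z$ where $\nabla F_1$ and $\nabla F_2$ are linearly
dependent, and let $s=\dim\Sing Z$. Thus $s=-1$ exactly when $Z$ is a
non-singular complete intersection. In that case a conjecture of
Colliot-Th\'el\`ene predicts that $Z$ satisfies the Hasse principle and
weak approximation as soon as $n\geq7$.

For large $n$ one can approach this by showing that $N(\bff,B)$ has order
$B^{n-6}$. The theorem of Birch \cite{Birch} gives an asymptotic formula
for $N(\bff,B)$ when $Z$ is non-singular and $n\geq50$. Rydin Myerson
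\cite{RM} treated non-singular systems of $R$ cubic forms in $n\geq25R$
variables, which improves on Birch's condition for $R\geq3$ and agrees
with it for $R=2$. For two cubic forms, Northey and Vishe \cite{NV} then
proved the Hasse principle for $n\geq39$, by developing a version of the
Kloosterman refinement for systems. To our knowledge this is the best
result so far. We shall lower the number of variables by four.

\begin{thm}\label{thm:HP}
Let $Z\subset\PP^{n-1}_{\QQ}$ be a non-singular complete intersection of
two cubic hypersurfaces, with $n\geq35$. Then $Z$ satisfies the Hasse
principle and weak approximation.
\end{thm}

We deduce Theorem \ref{thm:HP} from a counting result, in which $\bff$
need not be homogeneous and $Z$ may be singular. With $e(t)=e^{2\pi it}$,
put
\[
S_{q,\ba}=q^{-n}\sum_{\bx\bmod q}e\left(\frac{\ba\cdot\bff(\bx)}{q}\right),
\qquad I(\ga)=\int_{\sB}e(\ga\cdot\bF(\bx))\,d\bx,
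\]
and
\[
\mathfrak{S}=\sum_{q=1}^{\infty}\ \sum_{\substack{\ba\bmod q\\ (q,a_1,a_2)=1}}S_{q,\ba},
\qquad \mathfrak{J}=\int_{\RR^2}I(\ga)\,d\ga.
\]

\begin{thm}\label{thm:main}
Suppose that $n-s\geq36$. Then $\mathfrak{S}$ and $\mathfrak{J}$ converge
absolutely, and there is an absolute constant $\delta>0$ such that
\[
N(\bff,B)=\mathfrak{S}\mathfrak{J}B^{n-6}+O_{\bff,\sB}(B^{n-6-\delta}).
\]
We have $\mathfrak{S}>0$ if $\bff$ has a non-singular zero in
$\ZZ_\ell^n$ for every prime $\ell$, and $\mathfrak{J}>0$ if $\bF$ has a
non-singular zero in the interior of $\sB$.
\end{thm}

The proof, which is completed in Section \ref{sec:main}, uses the circle
method with the exponential sum
\[
S(\al)=\sum_{\bx\in\ZZ^n\cap B\sB}e(\al\cdot\bff(\bx)),
\qquad\al\in\TT^2=(\RR/\ZZ)^2.
\]
If $\al$ is close to a rational point whose denominator has a prime factor
$p$ of suitable size, we difference along multiples of $p$. This is the
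$q$-analogue of van der Corput's method, in the form used by Heath-Brown
\cite{HB94} for hypersurfaces and by Marmon \cite{Marmon} for complete
intersections. In Section \ref{sec:sums} it gives a pointwise bound for
$S(\al)$ and a stronger bound in mean square. The latter is a counterpart
modulo $p$ of Heath-Brown's averaged van der Corput differencing
\cite{HB07}.

One then has to show that few $\al$ lack such approximations. For a single
form of degree $d$, Diao and Wurzinger \cite{DW} recently followed this
plan and obtained the Hasse principle for non-singular forms in
$2^{d+1}-3$ variables. They bound the exceptional set by a second moment,
as in Jutila's variant of the circle method \cite{Jutila}. For two forms
we need a much smaller exceptional set. A typical $\al$ has about $W^3$
approximations $\ba/q$ with $q\leq B^2W$ and $|q\al-\ba|\leq W/B$, so a
second moment leads to a measure of about $W^{-3}$. Theorem
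\ref{thm:cover} in Section \ref{sec:approx} gains a further factor of the
shape $W^{-4}$. To prove it we parametrize $\al$ by the denominators in a
reduced basis of its lattice of approximations. We sift two of these by
Young's large sieve for rational numbers \cite{Young}, and the third by
the classical large sieve.

\subsubsection*{Notation}
We assume throughout that $n-s\geq36$ and that $B$ is large. Implied
constants may depend on $\bff$, $\sB$ and an arbitrarily small $\ve>0$,
whose value may change from line to line. We write $|\cdot|$ for the
maximum norm and $\Vert\cdot\Vert$ for the distance to the nearest integer
vector in this norm. The letters $p$ and $\ell$ denote primes. The number
of primes dividing $q$ is $\omega(q)$, and their product is $\rad(q)$.

\section{Preliminary Results}

For a pair $\ba=(a_1,a_2)$, let $M_{\ba}(\bx)$ be the Hessian matrix of
$\ba\cdot\bF$ at $\bx$. The $j$th coordinate of $M_{\ba}(\bx)\by$ is
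$\ba\cdot\Psi_j(\bx,\by)$, where
\[
\Psi_j(\bx,\by)=\sum_{k,l}\frac{\partial^3\bF}{\partial X_j\partial X_k\partial X_l}\,x_ky_l
\]
is a pair of symmetric bilinear forms with integer coefficients. Our first
lemma is proved by intersecting with the diagonal, as in \cite{HB94} and
\cite{Marmon}.

\begin{lem}\label{lem:geom}
There are a binary form $D$ with integer coefficients and a constant
$\ell_0$ such that the following holds for all primes $\ell>\ell_0$.
\begin{itemize}
\item[(i)] The form $D$ is non-zero modulo $\ell$, and $F_1,F_2$ have no
common factor over $\overline{\FF}_\ell$.
\item[(ii)] Let $\ba\in\FF_\ell^2\setminus\{\mathbf{0}\}$. Put $\kappa=35$
if $D(\ba)\neq0$, and $\kappa=34$ otherwise. Then
\[
V_{\ba}=\left\{(\bx,\by);\ M_{\ba}(\bx)\by=\mathbf{0}\right\}
\subseteq\mathbb{A}^{2n}_{\FF_\ell}
\]
has codimension at least $\kappa$.
\item[(iii)] With $\ba$ and $\kappa$ as in (ii), the set
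$\{\bx;\ \rank M_{\ba}(\bx)\leq\rho\}$ has codimension at least
$\kappa-\rho$ in $\mathbb{A}^n_{\FF_\ell}$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\ell_0\geq3$ so large that the reduction of $Z$ modulo any
$\ell>\ell_0$ has a singular locus of dimension $s$. A common factor of
$F_1$ and $F_2$ would force $s\geq n-2$, so there is none.

Let $\Sigma_{\ba}\subseteq\PP^{n-1}$ be defined by
$\nabla(\ba\cdot\bF)=\mathbf{0}$. By Euler's identity $\ba\cdot\bF$
vanishes on $\Sigma_{\ba}$. Hence the intersection of $\Sigma_{\ba}$ with
any other member of the pencil lies in $\Sing Z$, and
$\dim\Sigma_{\ba}\leq s+1$. In characteristic zero, Bertini's theorem
shows that for general $\ba$ the set $\Sigma_{\ba}$ lies in the base locus
$Z$, and therefore in $\Sing Z$. By semicontinuity of fibre dimension, the
points of $\PP^1_{\ZZ}$ at which $\dim\Sigma_{\ba}>s$ thus form a proper
closed subset. Let $D$ be a non-zero form vanishing on it, and enlarge
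$\ell_0$ so that (i) holds.

The variety $V_{\ba}$ is a cone. Since
$M_{\ba}(\bx)\bx=2\nabla(\ba\cdot\bF)(\bx)$, it meets the diagonal
$\bx=\by$ in the affine cone over $\Sigma_{\ba}$. Hence
$\dim V_{\ba}\leq n+\dim\Sigma_{\ba}+1$, which gives (ii). Part (iii)
follows, because the fibre of $V_{\ba}$ over a point $\bx$ with
$\rank M_{\ba}(\bx)\leq\rho$ has dimension at least $n-\rho$.
\end{proof}

We shall count points subject to conditions at several primes by means of
a result of Browning and Heath-Brown.

\begin{lem}\label{lem:count}
Let $m$ be square-free. For each $\ell\mid m$ let
$V_\ell\subseteq\mathbb{A}^N_{\FF_\ell}$ be defined by at most $k$
equations of degree at most $k$, and have codimension at least $c_\ell$,
where $0\leq c_\ell\leq N$. Let $m_j$ be the product of the primes
$\ell\mid m$ with $c_\ell\geq j$. Then, for $A\geq1$, the number of
$\bx\in\ZZ^N$ with $|\bx|\leq A$ that reduce into $V_\ell$ for every
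$\ell\mid m$ is at most
\[
C(N,k)^{1+\omega(m)}A^N\prod_{j=1}^N\min(A,m_j)^{-1}.
\]
\end{lem}

\begin{proof}
By \cite[Lemma 4]{BHB} the number is at most
\[
C(N,k)^{1+\omega(m)}\sum_{i=0}^NA^{N-i}\prod_{j>i}m_j^{-1}.
\]
Each term of the sum is at most $A^N\prod_j\min(A,m_j)^{-1}$.
\end{proof}

The next lemma is Weyl differencing followed by Davenport's shrinking
lemma, in degrees two and three; see \cite[Lemmas 2.1--2.4]{Birch}.

\begin{lem}\label{lem:Weyl}
Let $1\leq A\leq B$.
\begin{itemize}
\item[(i)] Let $g$ be a real polynomial of degree at most two with Hessian
matrix $M$, and let $\bx$ run over the integer points of a box in
$[-B,B]^n$. Then, uniformly in $g$ and the box,
\[
\Big|\sum_{\bx}e(g(\bx))\Big|^2\ll B^{2n+\ve}A^{-n}\,
\#\left\{\by\in\ZZ^n;\ |\by|<A,\ \Vert M\by\Vert<AB^{-2}\right\}.
\]
\item[(ii)] We have
\[
|S(\al)|^4\ll B^{4n+\ve}A^{-2n}\,
\#\left\{\bx,\by\in\ZZ^n;\ |\bx|,|\by|<A,\ \Vert M_{\al}(\bx)\by\Vert<A^2B^{-3}\right\}.
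\]
\end{itemize}
\end{lem}

Finally, we record the standard estimates
\begin{equation}\label{eq:rad}
\#\{1\leq q\leq x;\ \rad(q)\leq y\}\ll x^{\ve}y,
\qquad\sum_{q\geq1}\frac{1}{q^{\ve}\rad(q)}\ll1.
\end{equation}
The second follows from the Euler product, and it implies the first.

\section{Exponential Sums for a Pencil of Cubics}\label{sec:sums}

We begin with a version of Weyl's inequality in which the members of the
pencil are treated one at a time. Suppose that $\al=\ba/q+\bz$ with
$q\geq1$ and $(q,a_1,a_2)=1$. Let $\ell_1\geq\ell_0$ be a constant, to be
fixed in the proof of Lemma \ref{lem:pencil}. Write $q=q_1q_2$, where
$q_1$ is the largest divisor of $q$ composed of primes $\ell>\ell_1$ with
$\ell\nmid D(\ba)$, and put
\begin{equation}\label{eq:param}
K=\max(1,B^3|\bz|),\qquad\Theta=q_2K,\qquad\lambda=qK=q_1\Theta.
\end{equation}

\begin{lem}\label{lem:pencil}
If $\lambda\leq B^2$, then $S(\al)\ll B^{n+\ve}(E_1+E_2)$, where
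\[
E_1=\min(B^2,B^3/\lambda)^{-17/4}\min(B,q_1)^{-1/16},
\qquad E_2=q_1^{-17/4}\Theta^{-17/8}.
\]
\end{lem}

\begin{proof}
For $A\geq1$ and $m\mid q$, let $A^{2n}\nu(A,m)$ be the number of
$\bx,\by\in\ZZ^n$ with $|\bx|,|\by|<A$ such that
\[
\ba\cdot\Psi_j(\bx,\by)\equiv0\pmod m,\qquad
|\bz\cdot\Psi_j(\bx,\by)|\leq A^2B^{-3}\qquad(1\leq j\leq n).
\]
Put $A_0=c\min(B^2,B^3/\lambda)^{1/2}$, where $c>0$ is a small constant.
Both $A_0^2B^{-3}$ and $A_0^2|\bz|$ are at most $c^2/q$. Hence a pair
counted in Lemma \ref{lem:Weyl}(ii) with $A=A_0$ satisfies
$\Vert\ba\cdot\Psi_j/q\Vert<1/q$. It follows that $q\mid\ba\cdot\Psi_j$,
and then that $|\bz\cdot\Psi_j|<A_0^2B^{-3}$. Thus
\begin{equation}\label{eq:S4}
|S(\al)|^4\ll B^{4n+\ve}\nu(A_0,q).
\end{equation}

We need three properties of $\nu$. When one of $\bx,\by$ is fixed, the
other runs over the points of a lattice in a symmetric convex body.
Dilating such a body by $t\geq1$ multiplies the number of lattice points
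by $O(t^n)$. Applying this to each variable in turn, we get
\begin{equation}\label{eq:scale}
\nu(A,m)\ll\nu(A',m)\qquad(1\leq A'\leq A).
\end{equation}

Next let $\ell$ divide both $m$ and $q_1$. Every pair counted by
$\nu(A,m)$ reduces into $V_{\ba}$ modulo $\ell$. If $\ell>A$, then Lemmas
\ref{lem:geom} and \ref{lem:count} give $\nu(A,m)\ll A^{-35}$. If
$\ell\leq A$, they show that the pairs lie in $O(\ell^{2n-35})$ residue
classes. Within one class, take differences first in $\by$ for fixed
$\bx$, and then in $\bx$ for a fixed difference $\ell\by'$. This bounds
the number of pairs in the class by the number of $\bx',\by'$ with
$|\bx'|,|\by'|<2A/\ell$ and
\[
\ell^2\,\ba\cdot\Psi_j(\bx',\by')\equiv0\pmod m,\qquad
|\bz\cdot\Psi_j(\bx',\by')|\leq(2A/\ell)^2B^{-3}.
\]
By (\ref{eq:scale}) we obtain
$\nu(A,m)\leq C\ell^{-35}\nu(A/\ell,m/(m,\ell^2))$, with $C$ independent
of $\ell_1$. We fix $\ell_1=\max(\ell_0,C^2)$, so that
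\begin{equation}\label{eq:step}
\nu(A,m)\leq\ell^{-69/2}\,\nu\big(A/\ell,\,m/(m,\ell^2)\big)
\qquad(\ell\leq A).
\end{equation}

Thirdly, we claim that
\begin{equation}\label{eq:last}
\nu(A,q_2)\ll\min(A,\Theta^{1/4})^{-34}.
\end{equation}
Put $A'=\min(A,c\Theta^{1/4})$. We may assume that $A'\geq1$. For the
pairs counted by $\nu(A',q_2)$, all the vectors $\Psi_j(\bx,\by)$ lie in
the lattice $\{\bw\in\ZZ^2;\ q_2\mid\ba\cdot\bw\}$, of determinant $q_2$.
They also satisfy $|\bw|\ll A'^2$ and $|\bz\cdot\bw|\leq A'^2B^{-3}$. The
determinant of any two of them is therefore $O(A'^4/K)=O(c^4q_2)$, and
hence zero. So there is a primitive $\bb\in\ZZ^2$ such that
$M_{\bb}(\bx)\by=\mathbf{0}$ for all these pairs. Reducing modulo a prime
larger than $A'$ and $\ell_0$, we get $\nu(A',q_2)\ll A'^{-34}$ from
Lemmas \ref{lem:geom} and \ref{lem:count}. Now (\ref{eq:last}) follows
from (\ref{eq:scale}).

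Starting from $\nu(A_0,q)$, apply (\ref{eq:step}) repeatedly with primes
dividing $q_1$. If we meet a prime larger than the current value of $A$,
we obtain $\nu(A_0,q)\ll A_0^{-69/2}$. Otherwise the process removes all
of $q_1$. The product $t$ of the primes used, with multiplicity, then
satisfies $q_1^{1/2}\leq t\leq A_0$, and
$\nu(A_0,q)\leq t^{-69/2}\nu(A_0/t,q_2)$. By (\ref{eq:last}), we have in
both cases
\[
\nu(A_0,q)\ll A_0^{-34}\min(A_0^2,q_1)^{-1/4}+q_1^{-17}\Theta^{-17/2}.
\]
Since $A_0^2\gg B$, the lemma follows from (\ref{eq:S4}).
\end{proof}

The form $D$ has $O(\ell)$ zeros modulo each $\ell>\ell_0$. Hence the
number of $\ba\bmod q$ that give rise to a prescribed factorization
$q=q_1q_2$ is
\begin{equation}\label{eq:numa}
O\left(q^2q_2^{\ve}/\rad(q_2)\right).
\end{equation}
The condition $\Theta\leq T$ implies that $q_2\leq T$ and
$|\bz|\leq T/(q_2B^3)$. By (\ref{eq:rad}), the set of $\al\in\TT^2$ that
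have a representation with $q_1\leq Q$ and $\Theta\leq T$ therefore has
measure
\begin{equation}\label{eq:meas}
O\left(Q^3T^{2+\ve}B^{-6}\right).
\end{equation}

We now turn to denominators with a prime factor of prescribed size. To a
parameter $W$ with $1\leq W\leq B^{1/4}$ we attach
\[
H=(B/W)^{1/3},\qquad P=B/H,
\]
and we let $\mathcal{P}$ be the set of primes in $(P,2P]$. Note that
\begin{equation}\label{eq:P}
B^{2/3}\leq P\leq B^{3/4},\qquad W^3\leq P.
\end{equation}

\begin{lem}\label{lem:vdC}
Let $p\in\mathcal{P}$. Suppose that
\[
1\leq m\leq B^2H^{-2},\quad\rad(m)>H^2/2,\quad(m,a_1,a_2)=1,
\quad|pm\al-\ba|\leq H^{-3}.
\]
Let $d$ be the product of the primes $\ell>\ell_0$ that divide both $m$
and $D(\ba)$. Then
\[
\sum_{\bb\bmod p}|S(\al+\bb/p)|^2\ll
B^{2n+\ve}\min\left(H^{-34},\,d^{1/2}H^{-35}\right).
\]
\end{lem}

\begin{proof}
For $\bw\in\FF_p^n$, let $S_{\bw}$ be the part of $S(\al)$ with
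$\bx\equiv\bw\pmod p$. Then
$S(\al+\bb/p)=\sum_{\bw}e(\bb\cdot\bff(\bw)/p)S_{\bw}$. By Lemma
\ref{lem:geom}(i), each fibre of $\bff:\FF_p^n\to\FF_p^2$ has $O(p^{n-2})$
points. Orthogonality and Cauchy's inequality give
\[
\sum_{\bb\bmod p}|S(\al+\bb/p)|^2
=p^2\sum_{\mathbf{t}\in\FF_p^2}\Big|\sum_{\bff(\bw)=\mathbf{t}}S_{\bw}\Big|^2
\ll p^n\sum_{\bw}|S_{\bw}|^2=p^n\sum_{|\bh|<2H}T_{\bh},
\]
where
\[
T_{\bh}=\sum_{\bx,\,\bx+p\bh\in B\sB}e\big(\al\cdot(\bff(\bx+p\bh)-\bff(\bx))\big).
\]
The phase of $T_{\bh}$ has degree at most two, and its Hessian matrix is
$M_{p\al}(\bh)$. Here $p\al=\ba/m+\bth$ with $|\bth|\leq1/(mH^3)$. Apply
Lemma \ref{lem:Weyl}(i) with $A=cH^2$, for a small constant $c>0$. For the
vectors $\by$ counted there, both $\Vert M_{p\al}(\bh)\by\Vert$ and
$|M_{\bth}(\bh)\by|$ are $O(c/m)$. Hence
$M_{\ba}(\bh)\by\equiv\mathbf{0}\pmod m$.

Let $m_0$ be the product of the primes $\ell>\ell_0$ dividing $m$, so that
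$m_0\gg H^2$, and put
\[
\mu(\bh)=H^{-2n}\,\#\left\{\by\in\ZZ^n;\ |\by|\leq H^2,\
M_{\ba}(\bh)\by\equiv\mathbf{0}\ (\mathrm{mod}\ m_0)\right\}.
\]
We have shown that
\begin{equation}\label{eq:mu}
\sum_{\bb\bmod p}|S(\al+\bb/p)|^2\ll
B^{2n+\ve}H^{-n}\sum_{|\bh|<2H}\mu(\bh)^{1/2}.
\end{equation}

Let $(\kappa,d')$ be either $(34,1)$ or $(35,d)$. We sort the vectors
$\bh$ according to the ranks $\rho_\ell$ of $M_{\ba}(\bh)$ modulo the
primes $\ell\mid m_0$. There are $O(B^{\ve})$ possible systems of ranks.
Fix one, and put $\rho'_\ell=\rho_\ell+1$ if $\ell\mid d'$ and
$\rho_\ell'=\rho_\ell$ otherwise. For $1\leq j\leq\kappa$, let $k_j$ be
the product of the primes $\ell\mid m_0$ with $\rho'_\ell<j$. By Lemma
\ref{lem:geom}(iii), the reduction of $\bh$ modulo $\ell$ lies in a
variety of codimension at least $\kappa-\rho'_\ell$. By Lemma
\ref{lem:count}, the number of $\bh$ with the given ranks is
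\[
\ll B^{\ve}H^n\prod_{j=1}^{\kappa}\min(H,k_j)^{-1}.
\]
We apply Lemma \ref{lem:count} again, now to the kernels of
$M_{\ba}(\bh)$, which have codimension $\rho_\ell$. Replacing $\rho_\ell$
by $\rho'_\ell$ in the resulting product costs at most a factor $d'$.
Since $m_0\gg H^2$, we get
\[
\mu(\bh)\ll B^{\ve}d'\prod_{j=1}^{\kappa}\min(H^2,m_0/k_j)^{-1}
\ll B^{\ve}d'H^{-2\kappa}\prod_{j=1}^{\kappa}\min(H^2,k_j).
\]
As $\min(H^2,k_j)^{1/2}\leq\min(H,k_j)$, the sum over $\bh$ in
(\ref{eq:mu}) is $O(B^{\ve}d'^{1/2}H^{n-\kappa})$. The two choices of
$(\kappa,d')$ give the two bounds in the lemma.
\end{proof}

Each $\al\in\RR^2$ defines a norm on vectors $\bv=(q,\ba)\in\RR\times\RR^2$
by
\[
|\bv|_{\al}=\max\left(|q|,\,B^3|q\al-\ba|\right).
\]

\begin{defn*}
A non-zero integer $q$ is \emph{$W$-good} if it has a prime factor in
$\mathcal{P}$ and $\rad(q)>BH$. Let $R_W(\al)$ be the number of primitive
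vectors $\bv=(q,\ba)\in\ZZ^3$ such that $|\bv|_{\al}\leq B^2W$ and $q$ is
$W$-good. We put $\mathfrak{A}(1)=\emptyset$ and
\begin{align*}
\mathfrak{A}(W)&=\left\{\al\in\TT^2;\ R_W(\al)\geq1\right\}\qquad(W>1),\\
\mathfrak{B}(W)&=\left\{\al\in\TT^2;\ R_W(\al)\geq W^3(\log B)^{-3}\right\}.
\end{align*}
\end{defn*}

\begin{prop}\label{prop:good}
Let $1\leq W\leq B^{1/4}$. Then
\[
S(\al)\ll B^{n+\ve}(W/B)^{17/3}\qquad(\al\in\mathfrak{A}(W))
\]
and
\[
\int_{\mathfrak{B}(W)}|S(\al)|^2\,d\al\ll B^{2n-13+\ve}W^{11}.
\]
\end{prop}

\begin{proof}
Let $(q,\ba)$ be counted by $R_W(\al)$. After a change of sign we have
$q=pm$ with $p\in\mathcal{P}$ and $m\geq1$. Since $W=BH^{-3}$, the
hypotheses of Lemma \ref{lem:vdC} hold. The term $\bb=\mathbf{0}$ gives
$S(\al)\ll B^{n+\ve}H^{-17}$, which is the first assertion.

For the second, write the residues modulo $pm$ as $\ba+m\bb$, with $\ba$
taken modulo $m$ and $\bb$ modulo $p$. Then
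\begin{multline*}
\int_{\TT^2}R_W(\al)|S(\al)|^2\,d\al\\
\leq2\sum_{p\in\mathcal{P}}\frac1{p^2}\sum_m
\sum_{\substack{\ba\bmod m\\(m,a_1,a_2)=1}}\int_{|\bth|\leq1/(mH^3)}
\sum_{\bb\bmod p}\left|S\left(\frac{\ba/m+\bth+\bb}{p}\right)\right|^2d\bth,
\end{multline*}
where $m\leq B^2H^{-2}$ and $\rad(m)>H^2/2$. For given $m$, each value of
$d$ in Lemma \ref{lem:vdC} arises from $O(m^{2+\ve}/d)$ vectors $\ba$. The
sum of $d^{1/2}$ over $\ba$ is therefore $O(m^{2+\ve})$, and the right
hand side is
\[
\ll B^{2n+\ve}\cdot P^{-1}\cdot B^2H^{-2}\cdot H^{-6}\cdot H^{-35}
=B^{2n+1+\ve}H^{-42}=B^{2n-13+\ve}W^{14}.
\]
It remains to divide by $W^3(\log B)^{-3}$.
\end{proof}

\section{Simultaneous Approximations with Good Denominators}\label{sec:approx}

Let $\lambda_1(\al)\leq\lambda_2(\al)\leq\lambda_3(\al)$ be the successive
minima of $\ZZ^3$ with respect to $|\cdot|_{\al}$. They depend only on
$\al$ modulo $1$. The unit ball has volume $8B^{-6}$, so Minkowski's
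theorems give
\[
\lambda_1(\al)\leq B^2,\qquad
\lambda_1(\al)\lambda_2(\al)\lambda_3(\al)\asymp B^6.
\]
In this section we prove the following result, which does not involve the
polynomials $\bff$.

\begin{thm}\label{thm:cover}
Let $1\leq W_1,W_2\leq B^{1/4}$, and suppose that $W_1^2\leq W_2$ or
$W_1W_2\geq B^{12/49}$. Then
\[
\meas\left\{\al\in\TT^2;\ \lambda_1(\al)>B^{44/25},\
\al\notin\mathfrak{A}(W_1)\cup\mathfrak{B}(W_2)\right\}
\ll B^{\ve}W_1^{-4}W_2^{-3}.
\]
\end{thm}

It is enough to prove this within each of $O((\log B)^3)$ sets
\[
\mathcal{C}=\left\{\al\in\TT^2;\ L_i/2<\lambda_i(\al)\leq L_i,\ i=1,2,3\right\},
\]
where $L_1\leq L_2\leq L_3$ are powers of two with $L_1\geq B^{44/25}$ and
$L_1L_2L_3\asymp B^6$. We fix such a set, and note that
\[
L_1L_2\ll B^4,\qquad B^2\ll L_3\ll B^{5/2}.
\]

A basis $\bv_1,\bv_2,\bv_3$ of $\ZZ^3$ will be called \emph{reduced} for
$\al$ if $|\bv_i|_{\al}\leq6L_i$ for each $i$. Writing
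$\bv_i=(r_i,\ba_i)$, we then say that $\br=(r_1,r_2,r_3)$ \emph{belongs
to} $\al$. Let $\mathcal{R}$ be the set of triples that belong to some
$\al\in\mathcal{C}$. They satisfy $|r_i|\leq6L_i$. A non-zero integer
vector with first coordinate zero has norm at least $B^3$. Applying this
to $\sum w_i\bv_i$, we see that for $\br\in\mathcal{R}$ and
$\bw\in\ZZ^3\setminus\{\mathbf{0}\}$
\begin{equation}\label{eq:nonzero}
\bw\cdot\br\neq0\qquad\text{whenever}\qquad6\sum_i|w_i|L_i<B^3.
\end{equation}
In particular no $r_i$ vanishes. Moreover, if $g=\gcd(r_1,r_2)$, the
vector $\bw=(r_2/g,-r_1/g,0)$ shows that
\begin{equation}\label{eq:gcd}
g\ll L_1L_2B^{-3}.
\end{equation}

Our first lemma reduces the estimation of measures to the counting of
triples.

\begin{lem}\label{lem:param}
Let $\mathcal{E}\subseteq\mathcal{C}$ be measurable, and let
$\mathcal{T}\subseteq\mathcal{R}$ contain every triple that belongs to a
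point of $\mathcal{E}$. Then
\[
\meas\mathcal{E}\ll(L_1/L_3)^2B^{-6}\,\#\mathcal{T}.
\]
\end{lem}

\begin{proof}
For each $\al\in\mathcal{C}$ there is a basis with
$|\bv_i|_{\al}\leq2L_i$, by \cite[Ch.~V, Lemma 8]{Cassels}. The bases
\[
\bv_1,\qquad\bv_2+j\bv_1,\qquad\bv_3+k\bv_1+l\bv_2,
\]
with $0\leq j\leq L_2/L_1$, $0\leq k\leq L_3/L_1$ and
$0\leq l\leq L_3/L_2$, are then reduced. They give distinct triples, by
(\ref{eq:nonzero}). Thus at least $(L_3/L_1)^2$ triples belong to each
$\al\in\mathcal{C}$. It remains to show that a given $\br\in\mathcal{R}$
belongs only to a set of $\al$ of measure $O(B^{-6})$.

Both coordinates of such an $\al$ lie in the set
\[
\mathcal{I}=\left\{t\in\RR/\ZZ;\ t\br\in\mathcal{K}+\ZZ^3\right\},
\qquad\mathcal{K}=\prod_{i=1}^3\left[-6L_iB^{-3},6L_iB^{-3}\right].
\]
Fix one such $\al\in\RR^2$, together with a reduced basis giving $\br$.
The matrix with rows $\bv_i$ is unimodular, so its columns
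$\br,\mathbf{c}_1,\mathbf{c}_2$ form a basis of $\ZZ^3$. The vectors
$\bxi_k=\alpha_k\br-\mathbf{c}_k$ lie in $\mathcal{K}$, and
$\det(\br,\bxi_1,\bxi_2)=\pm1$. The set $\RR\br+\ZZ^3$ is the union of the
lines $\RR\br+j_1\bxi_1+j_2\bxi_2$ with $j_1,j_2\in\ZZ$. Hence
\begin{align*}
\meas\mathcal{I}&\leq\sum_{j_1,j_2\in\ZZ}
\meas\left\{t\in\RR;\ t\br+j_1\bxi_1+j_2\bxi_2\in\mathcal{K}\right\}\\
&\leq\meas\left\{(t,y_1,y_2)\in\RR^3;\ t\br+y_1\bxi_1+y_2\bxi_2\in2\mathcal{K}\right\},
\end{align*}
where we have let $y_k$ vary within $1/2$ of $j_k$. The last quantity is
the volume of $2\mathcal{K}$, which is $O(B^{-3})$. So
$\meas(\mathcal{I}\times\mathcal{I})\ll B^{-6}$.
\end{proof}

Let $1\leq W\leq B^{1/4}$, with $H$, $P$ and $\mathcal{P}$ as before, and
put
\[
U_i=\frac{B^2W}{18L_i}\qquad(i=1,2,3).
\]
Suppose that $\br$ belongs to $\al$, and that $\bu\in\ZZ^3$ is primitive
with $0\leq u_i\leq U_i$. Then $\sum u_i\bv_i$ is a primitive vector of
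norm at most $B^2W$, with first coordinate $\bu\cdot\br$. Therefore
\begin{equation}\label{eq:Rr}
R_W(\al)\geq R^*_W(\br),
\end{equation}
where $R_W^*(\br)$ denotes the number of such $\bu$ for which
$\bu\cdot\br$ is $W$-good. For each of these vectors $\bu$, good or not,
we have $0<|\bu\cdot\br|\leq B^{9/4}$ by (\ref{eq:nonzero}). So
$\bu\cdot\br$ has at most three prime factors in $\mathcal{P}$.

We first use the vectors with $u_3=0$. The tool for this is the following
theorem of Young \cite[Theorem 1.3]{Young}. For $x=a/b\in\QQ^{\times}$ in
lowest terms, put $\hgt(x)=|ab|$, and put
$\chi(x)=\chi(a)\overline{\chi(b)}$ for a Dirichlet character $\chi$.

\begin{lem}[Young]\label{lem:Young}
For $Q,N\geq1$ and any complex numbers $c_x$, we have
\[
\sum_{k\leq Q}\ \sum_{\substack{\chi\bmod k\\ \chi\ \mathrm{primitive}}}
\Big|\sum_{\hgt(x)\leq N}c_x\chi(x)\Big|^2
\ll(Q^2+N)^{1+\ve}\sum_{\hgt(x)\leq N}|c_x|^2.
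\]
\end{lem}

\begin{lem}\label{lem:first}
Suppose that $U_2\geq1$. The number of pairs $(r_1,r_2)$ that extend to a
triple $\br\in\mathcal{R}$ with $R_W^*(\br)=0$ is
$O(B^{\ve}L_1L_2W^{-4})$.
\end{lem}

\begin{proof}
We have $1\leq U_1\leq B^{1/2}$. Put $V=\min(U_2,B^{1/2}/U_1)\geq1$. Let
$\mathcal{U}$ be the set of primitive vectors $(u_1,u_2,0)$ with
$1\leq u_1\leq U_1$ and $1\leq u_2\leq V$, and let $T=\#\mathcal{U}$.
Then
\[
T\asymp U_1V=\min(U_1U_2,B^{1/2})\gg W^2.
\]
Since $U_1V<P$, the fractions $-u_2/u_1$ give a set $\Omega_p$ of $T$
distinct non-zero residues modulo each $p\in\mathcal{P}$. Let $J(r_1,r_2)$
be the number of $(\bu,p)\in\mathcal{U}\times\mathcal{P}$ with
$p\mid\bu\cdot\br$.

Consider first the pairs with $J(r_1,r_2)\leq T(\log B)^{-2}$. For
$x\in\QQ^{\times}$ put
\[
\phi_p(x)=\mathbf{1}_{\Omega_p}(x\bmod p)-\frac{T}{p-1}
\]
if $x$ is a $p$-adic unit, and $\phi_p(x)=0$ otherwise. Then $\phi_p$ is a
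linear combination of the non-principal characters modulo $p$, and the
squared moduli of the coefficients add up to at most $T/(p-1)$. Split
$\mathcal{P}$ into two sets $\mathcal{P}_1,\mathcal{P}_2$ whose sizes
differ by at most one, and put $\Phi_i=\sum_{p\in\mathcal{P}_i}\phi_p$.
The product $\Phi_1\Phi_2$ is a linear combination of primitive characters
with conductors at most $4P^2$, and the squared moduli of its coefficients
add up to $O(T^2)$. The dual form of Lemma \ref{lem:Young} gives
\begin{equation}\label{eq:fourth}
\sum_{\hgt(x)\leq N}|\Phi_1(x)\Phi_2(x)|^2\ll(P^4+N)^{1+\ve}T^2.
\end{equation}
For the pairs under consideration, $x=r_1/r_2$ is a unit at all but $O(1)$
primes of $\mathcal{P}$, and it reduces into $\Omega_p$ for at most
$T(\log B)^{-2}$ of them. Since
$\sum_{p\in\mathcal{P}_i}1/p\gg1/\log B$, we have
$|\Phi_i(x)|\gg T/\log B$ for $i=1,2$. If $\gcd(r_1,r_2)=g$, then
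$\hgt(x)\leq36L_1L_2/g^2$, and $g$ and $x$ determine the pair up to sign.
By (\ref{eq:gcd}) and (\ref{eq:fourth}), the number of these pairs is
\[
\ll B^{\ve}T^{-2}\sum_{g\ll L_1L_2B^{-3}}\left(P^4+\frac{L_1L_2}{g^2}\right)
\ll B^{\ve}L_1L_2W^{-4},
\]
because $P^4\leq B^3$.

For each remaining pair with $R^*_W(\br)=0$, there are at least
$\frac13T(\log B)^{-2}$ vectors $\bu\in\mathcal{U}$ for which
$\bu\cdot\br$ has a prime factor in $\mathcal{P}$. All of them must have
$\rad(\bu\cdot\br)\leq BH$. By (\ref{eq:rad}) this leaves $O(B^{1+\ve}H)$
possible values $q$ of $\bu\cdot\br$. Given $q$, $u_2$ and $r_2$, the
non-zero integer $u_1r_1$ is determined, so there are $O(B^{\ve})$ choices
for $u_1$ and $r_1$. The number of remaining pairs is therefore
\[
\ll\frac{B^{1+\ve}HVL_2}{T}\ll\frac{B^{1+\ve}HL_2}{U_1}
\ll\frac{B^{\ve}L_1L_2}{PW}.
\]
This is satisfactory, by (\ref{eq:P}).
\end{proof}

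Lemma \ref{lem:first} places no condition on $r_3$, and we can gain again
by varying it.

\begin{lem}\label{lem:second}
Suppose that $U_3\geq1$. For fixed $r_1$ and $r_2$, the number of $r_3$
such that $\br\in\mathcal{R}$ and $R^*_W(\br)<W^3(\log B)^{-3}$ is
$O(B^{\ve}L_3W^{-3})$.
\end{lem}

\begin{proof}
We may assume that $(r_1,r_2)$ extends to some triple in $\mathcal{R}$.
Let $\mathcal{U}$ now be the set of primitive vectors with
$1\leq u_i\leq U_i$ for $i=1,2,3$, and put $T=\#\mathcal{U}\asymp W^3$.
For $p\in\mathcal{P}$ and $t\in\ZZ$ let
\[
J_p(t)=\#\left\{\bu\in\mathcal{U};\ p\mid u_1r_1+u_2r_2+u_3t\right\}.
\]
Since $U_3\ll W$, no $u_3$ is divisible by $p$, and $J_p$ has mean value
$T/p$. Expand $J_p-T/p$ in additive characters modulo $p$. The dual form
of the classical large sieve inequality gives
\begin{equation}\label{eq:var}
\sum_{|t|\leq6L_3}\Big|\sum_{p\in\mathcal{P}}\Big(J_p(t)-\frac Tp\Big)\Big|^2
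\ll(L_3+P^2)\sum_{p\in\mathcal{P}}\frac1p\sum_{t\bmod p}J_p(t)^2.
\end{equation}
The innermost sum on the right counts the pairs $\bu,\bu'\in\mathcal{U}$
with $p\mid w_1r_1+w_2r_2$, where $\bw=u_3'\bu-u_3\bu'$. If $\bu\neq\bu'$,
then $\bw\neq\mathbf{0}$, $w_3=0$ and
$\sum|w_i|L_i\ll B^2W^2\leq B^{5/2}$. By (\ref{eq:nonzero}), the integer
$w_1r_1+w_2r_2$ is non-zero, so it has $O(1)$ prime factors in
$\mathcal{P}$. In view of (\ref{eq:P}) and $L_3\gg B^2$, the right hand
side of (\ref{eq:var}) is
\[
\ll(L_3+P^2)(T+T^2/P)\ll L_3T.
\]
Since $\sum_{p\in\mathcal{P}}T/p\gg T/\log B$, we conclude that
$\sum_pJ_p(r_3)\geq T(\log B)^{-2}$ for all but $O(B^{\ve}L_3W^{-3})$
values of $r_3$.

As in the previous proof, (\ref{eq:rad}) and the divisor bound show that
there are $O(B^{1+\ve}HU_1U_2)$ pairs $(\bu,r_3)$ with
$\br\in\mathcal{R}$ and $\rad(\bu\cdot\br)\leq BH$. The number of $r_3$
that occur in more than $T(\log B)^{-3}$ of these pairs is thus
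\[
\ll\frac{B^{1+\ve}H}{U_3}\ll\frac{B^{\ve}L_3}{PW}\ll B^{\ve}L_3W^{-4}.
\]
If $\br\in\mathcal{R}$ and $r_3$ lies in neither exceptional set, then
\[
R_W^*(\br)\geq\tfrac13T(\log B)^{-2}-T(\log B)^{-3}\geq W^3(\log B)^{-3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let
$\mathcal{E}=\mathcal{C}\setminus(\mathfrak{A}(W_1)\cup\mathfrak{B}(W_2))$,
and consider the conditions
\[
\text{(a)}\quad W_1=1\ \text{ or }\ 18L_2\leq B^2W_1,\qquad\qquad
\text{(b)}\quad18L_3\leq B^2W_2.
\]
Put $\Delta_1=W_1^{-4}$ if (a) holds and $\Delta_1=1$ if not. Put
$\Delta_2=W_2^{-3}$ if (b) holds and $\Delta_2=1$ if not. By
(\ref{eq:Rr}) and Lemmas \ref{lem:first} and \ref{lem:second}, the number
of triples that belong to points of $\mathcal{E}$ is
$O(B^{6+\ve}\Delta_1\Delta_2)$. Lemma \ref{lem:param} now gives
\[
\meas\mathcal{E}\ll B^{\ve}(L_1/L_3)^2\Delta_1\Delta_2.
\]
This suffices if both conditions hold. For the other cases we use the
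relations
\[
(L_1/L_3)^2\asymp(B^2/L_2)^2(B^2/L_3)^4,\qquad(L_1/L_3)^2\ll(B^2/L_3)^3,
\]
which follow from $L_1L_2L_3\asymp B^6$ and $L_1\leq L_2$. If only (a)
fails, the first relation gives $(L_1/L_3)^2\ll W_1^{-6}$. If only (b)
fails, the second gives $(L_1/L_3)^2\ll W_2^{-3}$. Both bounds suffice.

If both conditions fail, then $W_1W_2\ll B^2/L_1\leq B^{6/25}$. Since
$6/25<12/49$, our hypothesis forces $W_1^2\leq W_2$. The first relation
then gives $(L_1/L_3)^2\ll W_1^{-2}W_2^{-4}\leq W_1^{-4}W_2^{-3}$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

We now prove Theorem \ref{thm:main}, starting from
$N(\bff,B)=\int_{\TT^2}S(\al)\,d\al$. For each $\al$ choose a non-zero
integer vector $(q,\ba)$ of least norm $|\cdot|_{\al}$. It is primitive,
and since its norm is at most $B^2$, we may take $q\geq1$. With
$\bz=\al-\ba/q$ and the notation (\ref{eq:param}), we have
$\lambda=\lambda_1(\al)\leq B^2$, so Lemma \ref{lem:pencil} applies. Let
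$\mathfrak{M}$ be the set of $\al$ with $\lambda\leq B^{1/5}$, and let
$\mathfrak{m}$ be its complement.

\begin{lem}\label{lem:minor}
With $\tau=10^{-4}$ we have
\[
\int_{\mathfrak{m}}|S(\al)|\,d\al\ll B^{n-6-\tau/2+\ve}.
\]
\end{lem}

\begin{proof}
We first remove the points for which Lemma \ref{lem:pencil} is enough. By
(\ref{eq:meas}), a dyadic range $q_1\asymp Q$, $\Theta\asymp T$
contributes $O(B^{-6+\ve}(QT)^{-1/8})$ to the integral of $E_2$. Hence
\[
\int_{\mathfrak{m}}E_2\,d\al\ll B^{-6-1/40+\ve}.
\]
Again by (\ref{eq:meas}), the set where $q_1\leq B^{1/5}$ has measure
$O(B^{-9/5+\ve})$, and on it $E_1\leq B^{-17/4}$. The set where
$q_1>B^{1/5}$ and $\lambda\leq B^{44/25}$ has measure
$O(B^{-18/25+\ve})$, and on it $E_1\leq B^{-527/100-1/80}$. The integral
of $E_1$ over these two sets is $O(B^{-6-1/400+\ve})$.

It therefore remains to consider the set $\mathcal{E}_0$ of $\al$ with
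$\lambda>B^{44/25}$, $q_1>B^{1/5}$ and $E_2\leq E_1$. Here
\begin{equation}\label{eq:floor}
S(\al)\ll B^{n-17/4-1/80+\ve}.
\end{equation}
Put $\eta_j=(j-1)\tau$ for $0\leq j\leq J$, where $J$ is chosen so that
$\eta_J=1.74$. Define
\[
\xi_j=\max\left(0,\frac{3\eta_j-1}{17}\right),\qquad
\zeta_j=\frac{\eta_j+1}{11},
\]
and, for $j<J$,
\[
\mathcal{E}_{j+1}=\mathcal{E}_j\setminus
\left(\mathfrak{A}(B^{\xi_j})\cup\mathfrak{B}(B^{\zeta_j})\right).
\]
We claim that
\begin{equation}\label{eq:Ej}
\meas\mathcal{E}_j\ll B^{-\eta_j-\tau+\ve}\qquad(0\leq j\leq J).
\end{equation}
This is trivial for $j=0$. The numbers $\xi_j$ and $\zeta_j$ lie in
$[0,1/4]$. We have $2\xi_j\leq\zeta_j$ if $\eta_j\leq39/49$, and
$\xi_j+\zeta_j\geq12/49$ otherwise. So Theorem \ref{thm:cover} applies,
and shows that $\meas\mathcal{E}_{j+1}\ll B^{-4\xi_j-3\zeta_j+\ve}$. Now
\begin{equation}\label{eq:gain}
4\xi_j+3\zeta_j\geq\eta_j+\frac{7-4\eta_j}{187}\geq\eta_j+2\tau=\eta_{j+1}+\tau,
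\end{equation}
which proves (\ref{eq:Ej}).

If $\xi_j=0$, then $\mathfrak{A}(B^{\xi_j})$ is empty. Otherwise
Proposition \ref{prop:good} gives $S(\al)\ll B^{n-6+\eta_j+\ve}$ on this
set. In either case (\ref{eq:Ej}) yields
\[
\int_{\mathcal{E}_j\cap\mathfrak{A}(B^{\xi_j})}|S(\al)|\,d\al\ll B^{n-6-\tau+\ve}.
\]
By Cauchy's inequality and the second part of Proposition \ref{prop:good},
\[
\int_{\mathcal{E}_j\cap\mathfrak{B}(B^{\zeta_j})}|S(\al)|\,d\al
\ll B^{\ve}\left(B^{-\eta_j-\tau}B^{2n-12+\eta_j}\right)^{1/2}
=B^{n-6-\tau/2+\ve}.
\]
These estimates, for $0\leq j<J$, account for
$\mathcal{E}_0\setminus\mathcal{E}_J$. Finally, since
$1.74+17/4+1/80=6+1/400$, the bounds (\ref{eq:floor}) and (\ref{eq:Ej})
show that $\mathcal{E}_J$ contributes $O(B^{n-6-1/400+\ve})$.
\end{proof}

The set $\mathfrak{M}$ is the disjoint union of the squares
$|\al-\ba/q|\leq B^{1/5-3}/q$, where $q\leq B^{1/5}$ and $\ba$ runs over
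the residues modulo $q$ with $(q,a_1,a_2)=1$. Its measure is
$O(B^{3/5-6})$. For $\lambda\leq B$, splitting $\bx$ into residue classes
modulo $q$ and comparing each sum with an integral gives
\begin{equation}\label{eq:approx}
S(\ba/q+\bz)=B^nS_{q,\ba}I(B^3\bz)+O(B^{n-1}\lambda).
\end{equation}
Hence
\begin{equation}\label{eq:major}
\int_{\mathfrak{M}}S(\al)\,d\al=B^{n-6}\sum_{q\leq B^{1/5}}\sum_{\ba}S_{q,\ba}
\int_{|\ga|\leq B^{1/5}/q}I(\ga)\,d\ga+O(B^{n-6-1/5}).
\end{equation}

Neither $S_{q,\ba}$ nor $I(\ga)$ depends on $B$. We may therefore estimate
them by comparing (\ref{eq:approx}) with Lemma \ref{lem:pencil} for
$B=\lambda^{10}$, first with $\bz=\mathbf{0}$, and then with $q=1$ and
$\bz=B^{-3}\ga$. This gives
\[
S_{q,\ba}\ll q^{\ve}q_1^{-17/4}q_2^{-17/8},\qquad
I(\ga)\ll(1+|\ga|)^{-17/8+\ve}.
\]
Together with (\ref{eq:numa}) and (\ref{eq:rad}), these bounds show that
\[
\sum_{q\geq1}q^{1/10}\sum_{\ba}|S_{q,\ba}|\ll1,\qquad
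\int_{\RR^2}(1+|\ga|)^{1/10}|I(\ga)|\,d\ga\ll1.
\]
Thus $\mathfrak{S}$ and $\mathfrak{J}$ converge absolutely, and the sum
and the integral in (\ref{eq:major}) can be completed with an error
$O(B^{n-6-1/50})$. By Lemma \ref{lem:minor}, the asymptotic formula holds
for any fixed $\delta<\tau/2$.

Being absolutely convergent, $\mathfrak{S}$ is the product of the
$\ell$-adic densities of zeros of $\bff$, and it is positive if each of
these is. By Hensel's lemma this is the case when $\bff$ has a
non-singular zero in every $\ZZ_\ell^n$. Since $I$ is integrable, the
image under $\bF$ of Lebesgue measure on $\sB$ has a continuous density,
whose value at the origin is $\mathfrak{J}$. By the implicit function
theorem this value is positive if $\bF$ has a non-singular zero in the
interior of $\sB$. Theorem \ref{thm:main} is proved.

\begin{proof}[Proof of Theorem \ref{thm:HP}]
Let $Z$ be defined by a pair $\bF$ of integral cubic forms, and suppose
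that it has points over every completion of $\QQ$. Suppose that we are
given a real point of $Z$, represented by $\bx_\infty$ with
$|\bx_\infty|=1/2$, and points $\bx_\ell\in\ZZ_\ell^n\setminus\ell\ZZ_\ell^n$
of $Z$ for the primes $\ell$ in a finite set. Let $M$ be a high power of
the product of these primes, and choose $\bx_0\in\ZZ^n$ with
$\bx_0\equiv\bx_\ell$ modulo $M\ZZ_\ell$ for each of them.

The pair $\bff(\bx)=\bF(\bx_0+M\bx)$ has leading forms $M^3\bF$, so
$s=-1$ and $n-s\geq36$. It has a non-singular zero in $\ZZ_\ell^n$ for
every prime $\ell$. Let $\sB$ be a small box centred at $\bx_\infty$. By
Theorem \ref{thm:main}, $\bff$ has an integral zero $\bx\in B\sB$ for all
large $B$. The vector $\bx_0+M\bx$ represents a rational point of $Z$. By
taking the power $M$ high, then $\sB$ small, and then $B$ large, we can
make this point as close as we please to each of the given local points.
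\end{proof}

\begin{rem*}
The number $35$ is still far from the conjectured $7$. In our argument it
is dictated by (\ref{eq:gain}): the exceptional set can be made to shrink
as long as $\eta_j<7/4$, and (\ref{eq:floor}) takes over just before this
point. We have made no use of cancellation in the sum over $\ba$ modulo
$m$ in the proof of Proposition \ref{prop:good}. A Kloosterman refinement
of that sum, in the spirit of \cite{NV}, might save a few more variables,
but we have not carried this out.
\end{rem*}

\end{document}
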